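\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\H}{\mathrm{H}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Mbar}{\overline{\mathcal{M}}_2}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ob}{ob}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

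\title{Derived and twisted derived invariants\\ from Hodge--Witt cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Antieau and Bragg proved that slopes, domino numbers, Hodge--Witt numbers, zeta functions and Betti numbers are derived invariants in dimension at most three. We extend their theorem to equivalences twisted by Brauer classes. We then determine, in every dimension $d$ and every characteristic $p>0$, all linear combinations of domino numbers that are twisted derived invariants. Without twists, we show that every invariant combination is a combination of diagonal sums, and that all diagonal sums are invariant if $p\geq d-1$. For Hodge--Witt numbers we obtain the corresponding classifications modulo Betti numbers.

\paragraph{Mathematics Subject Classification 2020.} 14F08 -- 14F30 -- 19D55.
\end{abstract}

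\section{Introduction}

We ask which $p$-adic invariants of a variety can be recovered from its derived category, with or without a twist. Fix a perfect field $k$ of characteristic $p>0$. A variety will mean a smooth, proper, geometrically connected $k$-scheme.
\begin{itemize}
\item Varieties $X$ and $Y$ of the same dimension are {\bf twisted partners} if there is a $k$-linear equivalence of dg categories $\Db(X,\alpha)\simeq\Db(Y,\beta)$ for some classes of Azumaya algebras $\alpha\in\Br(X)$ and $\beta\in\Br(Y)$. They are {\bf partners} if one can take $\alpha=\beta=0$.
\item An invariant of varieties is a {\bf derived invariant} if it agrees on partners, and a {\bf twisted derived invariant} if it agrees on twisted partners.
\end{itemize}

Using the spectrum $\TR$, Antieau and Bragg \cite[Theorem 1.2]{AB} proved that the five quantities below are derived invariants in dimension at most three. The case of the zeta function is due to Honigs \cite{Hon}. In Section~\ref{sec:three} we show that the conclusion holds for the larger class of twisted equivalences.

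\begin{theorem}\label{thm:three}
The following are twisted derived invariants of varieties of dimension at most $3$ over $k$:
\begin{enumerate}
\item[{\rm(1)}] the slopes, with multiplicities, of each rational Hodge--Witt and crystalline cohomology group;
\item[{\rm(2)}] the domino numbers $T^{i,j}$;
\item[{\rm(3)}] the Hodge--Witt numbers $h_W^{i,j}$;
\item[{\rm(4)}] the zeta function, when $k$ is finite;
\item[{\rm(5)}] the Betti numbers.
\end{enumerate}
\end{theorem}

Orlov's conjecture \cite{Orl} predicts that (1), (4) and (5) are derived invariants in every dimension. It says nothing about (2) and (3), which involve $p$-torsion. Our main result gives the form that these two parts take in arbitrary dimension. Linear combinations always have rational coefficients.

\begin{theorem}\label{thm:twisted}
Let $k$ be algebraically closed of any characteristic $p>0$, and consider varieties of a fixed dimension $d\geq2$.
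\begin{enumerate}
\item[{\rm(1)}] A linear combination of domino numbers is a twisted derived invariant if and only if it is a combination of
\[
T^{0,d}\qquad\text{and}\qquad\sum_{i,j}(-1)^{i+j}T^{i,j}.
\]
\item[{\rm(2)}] The numbers $h_W^{0,d}$ and $\sum(-1)^{i+j}(i-j)^2h_W^{i,j}$ are twisted derived invariants. Every linear combination of Hodge--Witt numbers that is a twisted derived invariant is a combination of these two and the Betti numbers.
\end{enumerate}
\end{theorem}

For $d\leq3$, the two invariants in (1) determine all domino numbers by duality. In higher dimension, untwisted equivalences can preserve more. Define the {\bf diagonal sums}
\[
\tau_m=\sum_{i-j=m-2}T^{i,j},\qquad \eta_m=\sum_{i-j=m}h_W^{i,j}.
\]

\begin{theorem}\label{thm:untwisted}
Let $k$ be algebraically closed, and consider varieties of a fixed dimension $d\geq2$.
\begin{enumerate}
\item[{\rm(1)}] If $p\geq d-1$, then all $\tau_m$ and $\eta_m$ are derived invariants. For any $p$, the number $\tau_m$ is a derived invariant if $|m|\geq d-p$.
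\item[{\rm(2)}] For any $p$, a linear combination of domino numbers that is a derived invariant is a combination of the $\tau_m$. A linear combination of Hodge--Witt numbers that is a derived invariant is a combination of the $\eta_m$ and the Betti numbers.
\end{enumerate}
\end{theorem}

For $p\geq d-1$ the $\tau_m$ are the domino numbers of $\TR$, so $\TR$ accounts for every invariant linear combination of domino numbers. We leave two things undecided. One is the invariance of Betti numbers for $d\geq4$. The other is the exact untwisted classification for $p<d-1$.

The invariance statements are proved in Section~\ref{sec:descent}. The converse statements reduce, in Section~\ref{sec:classification}, to three constructions of fourfolds, which occupy Section~\ref{sec:fourfolds}. The most involved of these gives partners with $\chi(\Oc_Y)=p^2\chi(\Oc_X)\neq0$.

The closest earlier work is that of Addington and Bragg \cite{AdB}. They found dual abelian surface fibrations on threefolds in characteristic $3$ with different Hodge numbers. Petrov's appendix to their paper treats $h^{0,3}$ in every characteristic, using dual abelian schemes whose total spaces have dimension at least $8$. We also use duality of abelian fibrations. For $p$ large compared with the dimension, Matsumoto \cite{Mat} compares the Hodge--Witt cohomology of partners by means of correspondences. Over $\mathbb{C}$, by contrast, all Hodge numbers of projective fourfolds are derived invariants \cite{Abu,Ant}; see also \cite{Abu2}.

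\paragraph{Conventions.}
We follow the notation of \cite{AB}, and the numbering of its first arXiv version. Thus $W=W(k)$, $K=W[1/p]$, and $R$ is the Cartier--Dieudonn\'e--Raynaud ring. All our examples are projective. A surjective morphism of varieties induces an injection on $\H^*(-/K)$. If it is finite and purely inseparable it induces an isomorphism, since a power of Frobenius factors through it.

\section{Domino numbers and the descent spectral sequence}\label{sec:descent}

\subsection{Numerical invariants}

We use the following facts, due to Illusie--Raynaud, Ekedahl and Crew; see \cite[Sections 4, 5.3 and 5.4]{AB}. Coherent $R$-modules form an abelian category, on which each domino number $T^i$ is nonnegative and additive in short exact sequences. For a variety $X$ of dimension $d$, one puts $T^{i,j}=T^i(\H^j(W\Omega^\bullet_X))$. This vanishes unless $0\leq i\leq d-2$ and $2\leq j\leq d$, and $T^{i,j}=T^{d-i-2,d-j+2}$.

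Set $n=d-2$. Let $S_n\subset\QQ[x,y]$ be the space of polynomials of degree at most $n$ in each variable that are fixed by the duality $f\mapsto(xy)^nf(x^{-1},y^{-1})$. Then
\[
t_X=\sum T^{i,j}x^iy^{j-2}\in S_n,\qquad t_X(z,z^{-1})=\sum\tau_mz^m.
\]
Let $h^{i,j}_\lambda$ be the multiplicity of the slope $\lambda\in[0,1)$ in $\H^j(W\Omega^i_X)\otimes K$. The numbers
\begin{equation}\label{eq:m}
m^{i,j}=\sum_\lambda\bigl((1-\lambda)h^{i,j}_\lambda+\lambda h^{i-1,j+1}_\lambda\bigr)
\end{equation}
satisfy $m^{i,j}=m^{j,i}=m^{d-i,d-j}$ and $\sum_{i+j=r}m^{i,j}=b_r$. The Hodge--Witt numbers are defined by
\begin{equation}\label{eq:hw}
\sum h_W^{i,j}x^iy^j=\sum m^{i,j}x^iy^j+(x-y)^2t_X,
\end{equation}
and Crew's formula gives
\begin{equation}\label{eq:crew}
\chi(\Oc_X)=\sum_j(-1)^j(m^{0,j}+T^{0,j}).
\end{equation}

\begin{lemma}\label{lem:h02}
We have $h_W^{0,2}\leq h^2(\Oc_X)-h^1(\Oc_X)+b_1/2$, with equality if $\H^2(W\Oc_X)\to\H^2(\Oc_X)$ is surjective.
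\end{lemma}

\begin{proof}
By the structure theory of \cite{IR}, the module $\H^j(W\Oc_X)$ has a $V$-stable submodule of finite type over $W$, with quotient an iterated extension of $T^{0,j}$ copies of $k[[V]]$. Therefore
\[
\dim\coker V-\dim\ker V=m^{0,j}+T^{0,j}=h_W^{0,j}
\]
on $\H^j(W\Oc_X)$. Now use the sequence $0\to W\Oc\xrightarrow{V}W\Oc\to\Oc\to0$. On $\H^1(W\Oc_X)$ the map $V$ is injective, so its cokernel has dimension $m^{0,1}=b_1/2$. Hence on $\H^2(W\Oc_X)$ its kernel has dimension $h^1(\Oc_X)-b_1/2$. Its cokernel there is the image of $\H^2(W\Oc_X)$ in $\H^2(\Oc_X)$.
\end{proof}

\subsection{Invariants coming from $\TR$}

For $\alpha\in\Br(X)$ there is a descent spectral sequence
\[
\E_2^{i,j}=\H^j(W\Omega^i_X)\Longrightarrow\TR_{i-j}(X,\alpha),
\]
with $d_r$ of bidegree $(r-1,r)$ \cite[Sections 3 and 6]{AB}. Its rows are coherent $R$-modules and its differentials are $R$-linear. The shifted rows of $\E_\infty$ are the graded pieces of a finite filtration of the $R$-module $\TR_\bullet(X,\alpha)$.

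For $\alpha=0$ these assertions are \cite[Lemma 4.3 and Proposition 4.4]{AB}. The proofs there use the Postnikov filtration of the sheaf $\TR$ and the identification of its homotopy sheaves, with $F,V,d$, as the de Rham--Witt complex. They apply to any $\alpha$ in the \'etale topology. Indeed, $\alpha$ is locally trivial, and two trivializations differ by a line bundle. They are thus locally isomorphic, and give the same identification of homotopy sheaves.

Put $\rho_r^{i,j}=T^i(\E_r^{\bullet,j}/\ker d_r)$. By additivity,
\begin{gather}
0\leq\rho_r^{i,j}\leq\min(T^{i,j},T^{i+r-1,j+r}),\label{eq:rho}\\
T^{m-2}(\TR_\bullet(X,\alpha))=\tau_m-\sum_{r\geq2}\ \sum_{i-j=m-2}\bigl(\rho_r^{i,j}+\rho_r^{i-r+1,j-r}\bigr).\label{eq:cyc}
\end{gather}
The left side of \eqref{eq:cyc} depends only on $\Db(X,\alpha)$.

\begin{proposition}\label{prop:positive}
The following are twisted derived invariants in every dimension $d$:
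\begin{enumerate}
\item[{\rm(1)}] $T^{0,d}$ and $t_X(-1,-1)=\sum(-1)^{i+j}T^{i,j}$;
\item[{\rm(2)}] for each $m$, the class of $\bigoplus_{i-j=m}\H^j(W\Omega^i_X)\otimes K$ in the Grothendieck group of $F$-isocrystals, and hence $\sum_{i-j=m}m^{i,j}$ and $\sum_rb_r$;
\item[{\rm(3)}] $h_W^{0,d}$ and $\sum(-1)^{i+j}(i-j)^2h_W^{i,j}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $m=2-d$, the correction terms in \eqref{eq:cyc} vanish by \eqref{eq:rho}. Each $\rho_r^{i,j}$ occurs in \eqref{eq:cyc} for two consecutive values of $m$, so it cancels in the alternating sum. This proves (1).

Tabuada and Van den Bergh \cite{TVdB} show that an additive invariant of $k$-linear dg categories with values in a $\QQ$-linear category takes isomorphic values on $X$ and on any Azumaya algebra over $X$. Thus $\TR_m(X,\alpha)\otimes K\cong\TR_m(X)\otimes K$, compatibly with $F$. The untwisted spectral sequence degenerates rationally \cite[Section 3]{AB}. Together with \eqref{eq:m}, this proves (2).

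Finally, \eqref{eq:hw} gives $h_W^{0,d}=m^{0,d}+T^{0,d}$ and
\begin{equation}\label{eq:moment}
\sum(-1)^{i+j}(i-j)^2(h_W^{i,j}-m^{i,j})=8\,t_X(-1,-1).
\end{equation}
So (3) follows from (1) and (2).
\end{proof}

In the untwisted case we can apply the classical method of killing differentials with Adams operations.

\begin{proposition}\label{prop:adams}
If $\alpha=0$, then $d_r=0$ unless $p-1$ divides $r-1$.
\end{proposition}

\begin{proof}
Let $\ell>0$ be a primitive root modulo $p$. The $\ell$-th power map of the circle induces a natural multiplicative operation $\psi^\ell$ on $\TR$ of commutative rings. It is compatible with the restriction maps and is the identity on $\TR_0$ \cite[Section 10]{ABG}. By construction it is equivariant with respect to the $\ell$-th power map of the circle, so $\psi^\ell d=\ell\,d\psi^\ell$.

The algebra $W_e\Omega^\bullet$ is generated by $W_e\Oc$ and $dW_e\Oc$. Hence $\psi^\ell$ acts by $\ell^i$ on $W\Omega^i$, and so on $\E_r^{i,j}$. It commutes with the differentials, which gives $(\ell^{r-1}-1)d_r=0$. The factor is a $p$-adic unit unless $p-1$ divides $r-1$.
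\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:untwisted}(1)]
If $\rho_r^{i,j}\neq0$, then $r\geq p$ by Proposition~\ref{prop:adams}. So \eqref{eq:rho} forces $0\leq i\leq d-p-1$ and $2\leq j\leq d-p$. These conditions cannot hold if $p\geq d-1$. In general, $\rho_r^{i,j}$ enters \eqref{eq:cyc} for $m=i-j+2$ and $m=i-j+1$, and both values satisfy $|m|\leq d-p-1$. Thus $\tau_m=T^{m-2}(\TR_\bullet(X))$ in the stated ranges. The assertion about $\eta_m$ follows from \eqref{eq:hw} and Proposition~\ref{prop:positive}(2).
\end{proof}

For fourfolds in characteristic $2$, one differential can still affect the domino numbers. We control it through
\[
\ob(X)=\dim_k\coker\bigl(\TR_{-2}(X)\to\H^2(W\Oc_X)\to\H^2(\Oc_X)\bigr).
\]

\begin{lemma}\label{lem:ob}
\begin{enumerate}
\item[{\rm(1)}] If $X$ and $Y$ are partners of dimension $4$, then $|\tau_{-1}(X)-\tau_{-1}(Y)|\leq\max(\ob(X),\ob(Y))$.
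\item[{\rm(2)}] If $A$ is an abelian scheme over a smooth affine $k$-scheme, then $\TR_{-1}(A)\to\H^1(\Oc_A)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:rho} and \eqref{eq:cyc}, the number $\tau_{-1}-\rho_2^{0,2}$ is a derived invariant of fourfolds. Let $N=\H^2(W\Oc_X)/\ker d_2$. The source of the domino defining $\rho_2^{0,2}$ is a quotient of $N$, so $\rho_2^{0,2}\leq\dim N/VN$. This is at most $\ob(X)$, because $\H^2(W\Oc_X)/V$ injects into $\H^2(\Oc_X)$ and $\ker d_2$ contains the image of $\TR_{-2}(X)$.

(2) For a smooth $k$-algebra $\Lambda$, Hesselholt \cite{Hes} identifies $\TR(\Lambda)$ naturally with a direct factor of the connective spectrum of curves
\[
C(\Lambda)=\operatorname{holim}_e\Omega\mathrm{K}(\Lambda[t]/t^e,(t)),\qquad\pi_0C(\Lambda)=1+t\Lambda[[t]].
\]
The map from the groupoid of line bundles to $\mathrm{K}$-theory gives a natural section of $\Omega^\infty\Sigma C(\Lambda)\to B\pi_0C(\Lambda)$. After sheafifying, it follows that $\pi_{-1}C(A)\to\H^1(A,\pi_0C)$ is surjective. Hence so is its direct factor $\TR_{-1}(A)\to\H^1(W\Oc_A)$.

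Since $A^\vee$ is smooth over an affine base, every first order deformation of the trivial line bundle on $A$ extends to all orders. So $\H^1(A,1+t\Oc[[t]])\to\H^1(\Oc_A)$ is surjective. This map factors through $\H^1(W\Oc_A)$.
\end{proof}

\section{Twisted varieties of dimension at most three}\label{sec:three}

The next result is due to Popa and Schnell \cite{PS} for untwisted complex varieties, and was extended to arbitrary fields in the appendix to \cite{Hon}. A twisted version is given by Lane \cite[Theorem 2.1]{Lane}. We need the isogeny to be defined over $k$, so we include a proof. Like the earlier ones, it starts from an observation of Rouquier \cite{Rou}.

\begin{proposition}\label{prop:pic}
If $X$ and $Y$ are twisted partners, then $P_X=(\Pic^0_X)_{\mathrm{red}}$ and $P_Y=(\Pic^0_Y)_{\mathrm{red}}$ are isogenous over $k$.
\end{proposition}

\begin{proof}
We work over $\bar k$. The subgroups and homomorphisms used in the conclusion are determined by the equivalence, so they descend to $k$.

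Transport tensor product with a Poincar\'e bundle on $P_Y\times Y$ through the equivalence. This gives a $P_Y$-linear autoequivalence $\Theta$ of $\Db(P_Y\times X,\alpha)$. Consider the points of $P_Y$ at which the kernel of $\Theta$ is an invertible twisted sheaf on the graph of an automorphism of $X$. They form a subgroup.

They also form an open set. Indeed, near such a point the kernel is a sheaf flat over $P_Y$. Its support is finite over $P_Y\times X$ under both projections, and it is \'etale locally free of rank one over each. So its support is the graph of a family of automorphisms. As $P_Y$ is connected, $\Theta$ is therefore pullback by an action $a\colon P_Y\times X\to X$, followed by tensor product with an invertible twisted sheaf. In the same way $P_X$ acts on $Y$.

Let $N_Y\subset P_Y$ and $N_X\subset P_X$ be the reduced identity components of the kernels of these actions. Over $N_Y$, the functor $\Theta$ is tensor product with an ordinary line bundle. This defines a homomorphism $N_Y\to N_X$, and the symmetric construction is its inverse.

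The abelian variety $A=P_Y/N_Y$ acts on $X$ with finite kernel. Its stabilizers are therefore affine, hence finite. Pullback along the orbit map of a point $x$ gives $r\colon P_X\to A^\vee$, which is independent of $x$ by rigidity. Choose an effective divisor $D$ whose complement is affine and contains $x$. Its pullback to $A$ has affine complement, so is ample. The associated polarization is the composite of $r$ with $g\mapsto\Oc(g^*D-D)$. Thus $r$ is surjective.

Let $L\in N_X$. Tensor product with $L$ corresponds to tensor product with a line bundle on $Y$, so it commutes with $\Theta$ as a $P_Y$-linear functor. This says that $a^*L\cong\mathrm{pr}_X^*L$ on $P_Y\times X$, and hence $r(L)=0$.

We obtain a surjection $P_X/N_X\to(P_Y/N_Y)^\vee$. By symmetry the two sides have the same dimension, so it is an isogeny. Since $N_X\cong N_Y$, Poincar\'e reducibility finishes the proof.
\end{proof}

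\begin{proof}[Proof of Theorem~\ref{thm:three}]
The only domino number of a surface is $T^{0,2}$. For a threefold, $T^{1,2}=T^{0,3}$, $T^{1,3}=T^{0,2}$, and $t_X(-1,-1)=2T^{0,2}-2T^{0,3}$. So (2) follows from Proposition~\ref{prop:positive}(1).

For the rest we follow \cite[Section 5.2]{AB}. Let $[i,j]$ be the multiset of slopes of $\H^j(W\Omega^i)\otimes K$. If $k$ has $p^e$ elements, use instead the multiset of eigenvalues of $F^e$. Poincar\'e duality and hard Lefschetz give $[i,j]=[d-j,d-i]$, and this symmetry holds without projectivity by \cite{Suh}.

For $d\leq3$, each diagonal $i-j=m$ has at most two orbits under this symmetry. When it has two, one of them contains $(0,0)$, $(0,1)$ or $(1,0)$. The corresponding entries are determined by $\H^0(X/K)$ and $\H^1(X/K)$, so they are invariant by Proposition~\ref{prop:pic}. The sum along each diagonal is invariant by Proposition~\ref{prop:positive}(2). Hence every $[i,j]$ is invariant.

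The slope decomposition of crystalline cohomology now gives (1) and (5), and the trace formula gives (4). Part (3) follows from \eqref{eq:hw}.
\end{proof}

\section{Three constructions of fourfolds}\label{sec:fourfolds}

From now on $k$ is algebraically closed.

\begin{definition}
A {\bf relation} of dimension $d$ is a formal $\QQ$-linear combination of differences $[Y]-[X]$, where $X$ and $Y$ are projective partners of dimension $d$. A {\bf twisted relation} is defined in the same way from twisted partners. We extend numerical invariants to these by linearity, and call one {\bf balanced} if all $h^{i,j}_\lambda$ vanish on it.
\end{definition}

Define subspaces $I_n\subset J_n\subset S_n$ by
\[
I_n=\{f\in S_n:f(z,z^{-1})=0\},\qquad
J_n=\{f\in S_n:f(-1,-1)=0\text{ and }y^n\text{ does not occur in }f\}.
\]
Proposition~\ref{prop:positive} says that $t_\delta\in J_n$ for every twisted relation $\delta$. When $d=4$, the space $J_2$ has dimension $3$, with coordinates
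\begin{equation}\label{eq:coords}
\bigl(T^{0,2},\ \ T^{0,2}-T^{0,3},\ \ \tau_{-1}=T^{0,3}+T^{1,4}\bigr).
\end{equation}
On a balanced relation, twisted or not, the second coordinate equals $\chi(\Oc)$ by \eqref{eq:crew}. For $f\in J_2$ we have $f(z,z^{-1})=\tau_{-1}\cdot(z+2+z^{-1})$, so $I_2$ is the plane where the third coordinate vanishes. We give one construction for each coordinate.

For a vector bundle $M$, we write $\alpha_M$ for the Frobenius kernel of the associated vector group. Its Cartier dual is $\alpha_{M^\vee}$.

\subsection{Moret-Bailly families}

The abelian schemes used here go back to Moret-Bailly, and are studied in arbitrary dimension by R\"ossler and Schr\"oer \cite{RS}.

\begin{proposition}\label{prop:first}
There is a balanced relation of dimension $4$ with coordinates $(3,0,0)$.
\end{proposition}

\begin{proof}
Let $E$ be a supersingular elliptic curve and $\Gamma\subset\PP^2$ a smooth curve of degree at least $p+2$. Put $A_0=E^3\times\Gamma$, and consider the tautological sequence
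\[
0\to\Oc_\Gamma(-1)\to\Oc_\Gamma^3=\Lie A_0\to Q\to0.
\]
Let $A=A_0/\alpha_{\Oc(-1)}$. The total spaces of $A$ and $A^\vee$ are partners by Mukai's theorem \cite{Muk}. There are isogenies in both directions, so $\delta=[A^\vee]-[A]$ is balanced.

An isogeny $A'\to A''$ with kernel $\alpha_M$ gives an exact sequence $0\to M\to\Lie A'\to\Lie A''\to F^*M\to0$. Apply this to $A_0\to A$, and to the dual of the isogeny $A\to A_0^{(p)}$ with kernel $\alpha_Q$. We obtain
\[
0\to Q\to\Lie A\to\Oc(-p)\to0,\qquad0\to\Oc(1)\to\Lie A^\vee\to F^*Q^\vee\to0.
\]
In particular $\Lie A$ and $\Lie A^\vee$ have the same degree. Taking exterior squares gives
\[
0\to\Oc(1)\to\textstyle\bigwedge^2\Lie A\to Q(-p)\to0,\qquad
0\to(F^*Q^\vee)(1)\to\bigwedge^2\Lie A^\vee\to\Oc(-p)\to0.
\]
Since $Q(-p)=Q^\vee(1-p)\subset\Oc(1-p)^3$, the space $\H^0(\bigwedge^2\Lie A)$ has dimension $3$ and is the image of $\H^0(\bigwedge^2\Lie A_0)$.

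A section of $(F^*Q^\vee)(1)$ is a triple of linear forms $l_i$ with $\sum l_ix_i^p=0$ on $\Gamma$. This identity holds on $\PP^2$, because $\deg\Gamma>p+1$. As the $x_i^p$ form a regular sequence, all $l_i$ vanish. Thus $\H^0(\bigwedge^2\Lie A^\vee)=0$.

Let $\pi\colon X\to\Gamma$ be either $A$ or $A^\vee$, so that $\R^b\pi_*\Oc_X=\bigwedge^b\Lie X^\vee$. The Leray spectral sequence gives $\chi(\Oc_X)=0$ and
\[
h^2(\Oc_X)-h^1(\Oc_X)=h^0(\textstyle\bigwedge^2\Lie X^\vee)-\chi(\Lie X^\vee)-h^1(\Oc_\Gamma).
\]
This number is larger by $3$ for $A^\vee$ than for $A$. By Lemmas~\ref{lem:h02} and~\ref{lem:ob}(1), it remains to prove that $\ob(X)=0$.

Cover $\Gamma$ by two affine open sets with intersection $U$. The subspace $\H^1(\Gamma,\R^1\pi_*\Oc_X)\subset\H^2(\Oc_X)$ is the image of $\H^1(X_U,\Oc)$ under the Mayer--Vietoris boundary map. By Lemma~\ref{lem:ob}(2) and Mayer--Vietoris for $\TR$, it lies in the image of $\TR_{-2}(X)$. For $X=A$ this subspace is all of $\H^2(\Oc_X)$. For $X=A^\vee$ the quotient is spanned by pullbacks along $A^\vee\to(E^\vee)^3$ of products of two classes in $\H^1(\Oc)$. These lift to $\TR_{-2}$ by Lemma~\ref{lem:ob}(2), since $\TR\to\Oc$ is multiplicative.
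\end{proof}

\subsection{Torsors under an elliptic curve}

\begin{lemma}\label{lem:torsor}
Let $E$ be an elliptic curve, $S$ a projective variety of dimension $3$, and $\pi\colon X\to S$ a projective $E$-torsor. Then $T^{i,4}(X)\leq T^{i,4}(E\times S)$ for all $i$.
\end{lemma}

\begin{proof}
Consider the \'etale sheaves $\mathcal{M}_e=\R^1\pi_*W_e\Omega_X^\bullet$ on $S$. The trace map $\mathcal{M}_e\to W_e\Omega_S^{\bullet-1}$ of \cite{Gros} is $W_e\Omega_S^\bullet$-linear and commutes, up to sign, with $F$, $V$, $d$ and restriction. If $c$ is the Chern class of a local section of $\pi$, then $c\omega$ has trace $\pm\omega$ for $\omega\in W_e\Omega^\bullet_S$. Let $\mathcal{K}_e$ be the kernel of the trace. It contains the sections
\begin{equation}\label{eq:gens}
V^r(\xi\omega),\quad dV^r(\xi\omega)\qquad(0\leq r<e,\ \xi\in\R^1\pi_*W_{e-r}\Oc_X,\ \omega\in W_{e-r}\Omega^\bullet_S).
\end{equation}

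We claim that these sections and the $c\omega$ generate $\mathcal{M}_e$ additively. For $e=1$ this follows from the sequence
\[
0\to\pi^*\Omega^i_S\to\Omega^i_X\to\pi^*\Omega_S^{i-1}\otimes\Omega^1_{X/S}\to0.
\]
In general, right exactness of $\R^1\pi_*$ shows that the kernel of $\mathcal{M}_e\to\mathcal{M}_{e-1}$ is $V^{e-1}\mathcal{M}_1+dV^{e-1}\mathcal{M}_1$. The listed generators of $\mathcal M_{e-1}$ lift to listed generators of $\mathcal M_e$, and $V(c\omega)=cV\omega$ and $dc=0$. The claim follows by induction. Taking traces, we see that the sections \eqref{eq:gens} generate $\mathcal{K}_e$.

Translations act trivially on $\Pic^0$, hence on $\R^1\pi_*W_e\Oc_X$, and hence on $\mathcal{K}_e$. So local trivializations of the torsor glue to an identification of the systems $\mathcal{K}_e$ for $X$ and for $E\times S$. Put $N=\varprojlim_e\H^3(S,\mathcal{K}_e)$. We have $\H^4(W_e\Omega^\bullet_X)=\H^3(S,\mathcal{M}_e)$, and all these groups have finite length. This gives an exact sequence of $R$-modules
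\[
N\to\H^4(W\Omega_X^\bullet)\to\H^3(W\Omega_S^{\bullet-1})\to0.
\]
For $E\times S$ the zero section splits the trace, so the first map is injective. In particular $N$ is coherent. The lemma follows by additivity of $T^i$.
\end{proof}

\begin{proposition}\label{prop:third}
There is a balanced twisted relation of dimension $4$ with $\tau_{-1}\neq0$.
\end{proposition}

\begin{proof}
By the Godeaux--Serre--Raynaud construction \cite[Section 4.2]{Ray}, there is a two-dimensional complete intersection $Z$ with a free action of $\alpha_p$ such that $B=Z/\alpha_p$ is smooth and projective. We have $\H^0(\Oc_Z)=k$ and $\H^1(\Oc_Z)=0$. So $\H^1(\Oc_B)=\Hom(\alpha_p,\mathbb{G}_a)$ is spanned by one class $a$, and $Fa=0$.

Embed $\alpha_p$ in a supersingular elliptic curve $E$, and set
\[
X_0=(Z\times E)/\alpha_p,\qquad X=X_0\times E,\qquad Y=B\times E\times E.
\]
Then $X$ is an $E$-torsor over $S=B\times E$, and $Y\cong\Pic^0_{X/S}$. The twisted Poincar\'e bundle gives an equivalence $\Db(X)\simeq\Db(Y,\beta)$, since \'etale locally on $S$ it gives Mukai's equivalence; see \cite{Pol}. The morphism $X_0\to B\times(E/\alpha_p)$ is finite and purely inseparable. Therefore $\delta=[Y]-[X]$ is balanced.

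Write $h=h^2(\Oc_B)$. The fibration $X_0\to E/\alpha_p$ has fibre $Z$, so $h^1(\Oc_{X_0})=1$. The Leray sequence for $X_0\to B$ reads
\[
0\to\H^1(\Oc_B)\to\H^1(\Oc_{X_0})\to k\to\H^2(\Oc_B)\to\H^2(\Oc_{X_0})\to\H^1(\Oc_B)\to0,
\]
so $h^2(\Oc_{X_0})=h$. By the K\"unneth formula, $h^2(\Oc)-h^1(\Oc)$ equals $h-1$ for $X$ and $h$ for $Y$.

Next we check that $\H^2(W\Oc_Y)\to\H^2(\Oc_Y)$ is surjective. Classes pulled back from the surfaces $B$ and $E\times E$ lift, being of top degree there. The remaining generators are $a\bar e$, where $\bar e$ is the reduction of a class $e\in\H^1(W\Oc_E)$ on one of the two factors. Since $E$ is supersingular, $Fe=Ve'$ for some $e'$. Let $\partial$ be the connecting map of $0\to W\Oc\xrightarrow{V}W\Oc\to\Oc\to0$. Then
\[
\partial(a\bar e)=\partial a\cdot Fe=V(F\partial a\cdot e')=V(\partial(Fa)\cdot e')=0,
\]
so $a\bar e$ lifts.

Lemma~\ref{lem:h02} now gives $T^{0,2}(\delta)\geq1$. Both fourfolds have $\chi(\Oc)=0$, so $T^{0,3}(\delta)=T^{0,2}(\delta)$. Lemma~\ref{lem:torsor} gives $T^{1,4}(\delta)\geq0$. Hence $\tau_{-1}(\delta)\geq1$.
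\end{proof}

\subsection{Dual abelian surface fibrations}

To change $\chi(\Oc)$ we use fibrations with singular fibres.

\begin{definition}
Let $\pi\colon X\to B$ be a flat morphism with integral fibres between projective varieties of dimensions $4$ and $2$. Let $A\subset X$ be an open subscheme that is a semi-abelian scheme over $B$, whose translation action extends to $X$. We call $(X,A)$ a {\bf mild fibration} if $A$ is generically abelian and every closed fibre $X_b\neq A_b$ has the following properties.
\begin{enumerate}
\item[(a)] The group $A_b$ is an extension of an elliptic curve by $\Gm$, and its reduced complement $Z_b$ is a single orbit of dimension one.
\item[(b)] The normalization $\nu\colon\widetilde X_b\to X_b$ has smooth source, and $\nu_*\Oc/\Oc$ is a line bundle of degree zero on $Z_b$.
\end{enumerate}
\end{definition}

In this situation $X\setminus A$ has codimension at least $2$, so $\omega_X$ is pulled back from $B$. We will use the criterion of Bridgeland and Maciocia \cite[Theorem 6.1]{BM}; see \cite[Section 3]{AdB} for arbitrary characteristic.

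\begin{theorem}[Bridgeland--Maciocia]\label{thm:BM}
Let $X$ be a projective variety of dimension $d$, let $Y$ be an integral projective scheme of dimension $d$, and let $\Fc$ be a coherent sheaf on $X\times Y$, flat over $Y$. Assume the following for closed points $y\neq y'$:
\begin{enumerate}
\item[{\rm(i)}] $\Fc_y\otimes\omega_X\cong\Fc_y$, $\Hom(\Fc_y,\Fc_y)=k$, and $\Hom(\Fc_y,\Fc_{y'})=0$;
\item[{\rm(ii)}] the Kodaira--Spencer map $T_yY\to\Ext^1_X(\Fc_y,\Fc_y)$ is injective.
\end{enumerate}
Assume also that $\{(y,y'):\Ext^*_X(\Fc_y,\Fc_{y'})\neq0\}$ has dimension at most $d+1$. Then $Y$ is smooth, and $\Fc$ is the kernel of an equivalence $\Db(Y)\simeq\Db(X)$.
\end{theorem}

Let $(X,A)$ be a mild fibration with zero section $\Sigma$, and let $U\subset B$ be the locus where $A$ is abelian. Torsion-free sheaves of rank one on the fibres, with the Hilbert polynomial of the structure sheaf, are stable. They have a moduli scheme $M$ that is projective over $B$ \cite{AK,Lan}. A universal sheaf exists, because the determinant of the derived restriction to $\Sigma$ is a line bundle of weight one on the moduli stack. The dual abelian scheme $A_U^\vee$ is open and closed in $M_U$. We write $X^\vee$ for its reduced closure in $M$. The structure sheaves of the fibres give a section of $X^\vee\to B$.

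\begin{proposition}\label{prop:dual}
The scheme $X^\vee$ is smooth and is a partner of $X$. Moreover,
\[
\chi(\Oc_{X^\vee})=\Sigma^2=c_2(\Lie A),\qquad
h^2(\Oc_{X^\vee})\leq h^2(\Oc_B)+h^1(\Lie A)+h^0(\textstyle\bigwedge^2\Lie A).
\]
\end{proposition}

\begin{proof}
Let $\Fc$ be the universal sheaf, viewed on $X\times X^\vee$. We first show that $\dim X^\vee_b\leq2$ for $b\notin U$. The action and projection maps $A\times_BX^\vee\to M$ agree over $U$. Their source is integral, so they agree everywhere. Thus each $\Fc_y$ with $y\in X^\vee_b$ is invariant under translation by $A_b$. In particular it is invertible on $A_b$.

Let $\Lambda$ be the local ring of $X_b$ at the generic point of $Z_b$, and $\widetilde\Lambda$ its normalization. The residue field is infinite, so a torsion-free $\Lambda$-module of rank one is isomorphic to a module between $\Lambda$ and $\widetilde\Lambda$. By (b), such a module is $\Lambda$ or $\widetilde\Lambda$. Spreading out and translating along $Z_b$, we find that $\Fc_y$ is either invertible or the direct image of an invertible sheaf on $\widetilde X_b$.

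The surface $\widetilde X_b$ is birationally ruled over an elliptic curve, so $h^1(\Oc_{\widetilde X_b})=1$. By (b), $h^1(\Oc_{X_b})\leq2$. Line bundles with fixed Hilbert polynomial on $X_b$ or $\widetilde X_b$ therefore form schemes of finite type of dimension at most $2$. This proves the bound on $\dim X_b^\vee$.

We now check the hypotheses of Theorem~\ref{thm:BM}. Condition (i) follows from stability and the description of $\omega_X$. For (ii), suppose that a tangent vector at $y$ gives the trivial deformation of $\Fc_y$ on $X$. Functions on $B$ vanishing at $b$ annihilate that deformation, so the vector is tangent to $M_b$. It is then zero, as $M_b$ is a fine moduli space.

Sheaves on different fibres are orthogonal, and so are distinct degree zero line bundles on a smooth fibre. The non-orthogonal locus thus lies in the union of the diagonal and the part of $X^\vee\times_BX^\vee$ over $B\setminus U$. Its dimension is at most $1+2+2=5$, and the theorem applies.

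The inverse equivalence sends $\Oc_\Sigma$ to a complex whose derived fibre at $y$ is $\R\!\Hom_X(\Fc_y,\Oc_\Sigma\otimes\omega_X)[4]$. The section $\Sigma$ meets $X_b$ transversally in one point, at which $\Fc_y$ is invertible on $X_b$. So this fibre is one-dimensional, in a degree independent of $y$, and the complex is a shifted line bundle. Hence $\H^*(\Oc_{X^\vee})\cong\Ext^*_X(\Oc_\Sigma,\Oc_\Sigma)$. Both formulas follow from the spectral sequence
\[
\H^r(B,\textstyle\bigwedge^s\Lie A)\Longrightarrow\Ext_X^{r+s}(\Oc_\Sigma,\Oc_\Sigma)
\]
and Riemann--Roch on $B$.
\end{proof}

\subsection{Jacobians of $p$-rank at most one}

We will divide a compactified Jacobian by a subgroup locally isomorphic to $\alpha_p$. Such a subgroup acts freely even on the singular fibres, since the stabilizers there are tori. Let $\Delta_0\subset\Mbar$ be the divisor of stable curves with a nonseparating node.

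\begin{definition}
A {\bf good base} is a smooth connected projective surface $B$ with a stable curve of genus $2$, with generalized Jacobian $G$, and a line subbundle $L\subset\Lie G$ killed by the $p$-operation. We require that $B\to\Mbar$ be generically finite onto its image, and that the pullback $D$ of $\Delta_0$ be a smooth divisor.
\end{definition}

The subbundle $L$ corresponds to a subgroup scheme $\alpha_L\subset G$.

\begin{lemma}\label{lem:base}
Good bases exist, and $c_2(\Lie G)>0$ for every good base.
\end{lemma}

\begin{proof}
In the $\PP^1$-bundle over $\Mbar$ of lines in $\Lie G$, let $\mathcal{Z}$ be the locus where the $p$-operation vanishes. It is the zero locus of a section of a bundle of rank $2$, so its components have dimension at least $2$. A torus contains no $\alpha_p$, so the curves occurring in $\mathcal{Z}$ have at most one nonseparating node.

The part of $\Delta_0$ with exactly one such node is \'etale covered by the universal elliptic curve. A pair $(E,c)$ gives the curve obtained by gluing $0$ to $c$, or by attaching a nodal rational tail if $c=0$. Its generalized Jacobian is the extension of $E$ by $\Gm$ with class $\pm c\in E^\vee$.

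Over any scheme, a subgroup $\alpha_L$ of such an extension maps isomorphically onto the Frobenius kernel of $E$. So it exists only over the zero locus of the Hasse invariant, which is nonempty and reduced by Igusa's theorem \cite[12.4.3]{KM}. For supersingular $E$, the assignment $(G,\alpha_L)\mapsto G/\alpha_L$ identifies these pairs with extensions of $E^{(p)}$ by $\Gm$. The latter are represented by the elliptic curve $(E^{(p)})^\vee$. Thus the pullback of $\Delta_0$ to $\mathcal{Z}$ is nonempty and smooth of dimension one.

That pullback is locally cut out by one equation, so $\mathcal{Z}$ is smooth of dimension two along it. Let $\mathcal{Z}_0$ be a reduced irreducible component meeting it. Over $\Delta_0$ the line $L$ is unique, so $\mathcal{Z}_0\to\Mbar$ is generically finite onto its image.

To pass to a scheme we use the method of Kresch and Vistoli \cite{KV}. Let $f$ be the universal curve over $\mathcal Z_0$, and let $\mathcal{Q}$ be the projectivization of $(f_*\omega_f^{3}\oplus\Oc)^{\oplus3}$. Automorphisms of a stable curve act faithfully on tricanonical sections. So the points of $\mathcal{Q}$ with nontrivial automorphisms have codimension at least $3$. The coarse space of $\mathcal{Q}$ is projective, and a general complete intersection surface in it avoids these points and dominates $\mathcal{Z}_0$. By Bertini's theorem, this surface is irreducible and meets $\Delta_0$ in a smooth divisor, along which it is smooth. Resolving its singularities gives a good base.

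For any good base, Mumford's relation \cite[Section 5]{Mum} gives $2c_2(\Lie G)=c_1(\Lie G)^2$. The class $-c_1(\Lie G)$ is the pullback of an ample class on the minimal compactification of $\mathcal{A}_2$ \cite[V.2.3]{FC}. The map from $B$ to this compactification has two-dimensional image by Torelli's theorem. Hence $c_1(\Lie G)^2>0$.
\end{proof}

Fix a good base. Let $P\to B$ be the compactified Jacobian, parametrizing torsion-free sheaves of rank one and degree zero that are semistable for the canonical polarization \cite{Cap,Est}. These sheaves have Euler characteristic $-1$ and are all stable. We recall the standard description of this projective $B$-scheme.

For a reducible curve, the fibre is the product of the compactified Jacobians of its two components of arithmetic genus one. Off $D$ the fibre is the abelian surface $G_b$. Over a point of $D$ it is obtained from a $\PP^1$-bundle over an elliptic curve by gluing two disjoint sections \cite{OS}. The double curve is the complement of $G_b$, and is one orbit with scheme-theoretic stabilizer $\Gm$. Along it, $P$ is formally smooth over $\widehat\Oc_{B,b}[[u,v]]/(uv-t)$, where $t$ is an equation of $D$ \cite[Section 3]{CKV}. Since $D$ is smooth, so is $P$. Thus $(P,G)$ is a mild fibration.

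The subgroup $H=\alpha_L$ meets every stabilizer trivially, so it acts freely on $P$. Let
\[
q\colon P\to X=P/H
\]
be the quotient. It is finite and flat of degree $p$. So $X$ is smooth and projective, and is flat over $B$ with integral fibres. The normalization of $X_b$ is $\widetilde P_b/H_b$, and the sheaf $\nu_*\Oc/\Oc$ on $X_b$ pulls back to the corresponding sheaf on $P_b$. It follows that $(X,G/H)$ is also a mild fibration.

\begin{proposition}\label{prop:chi}
Put $c=c_2(\Lie G)>0$. Then
\[
\chi(\Oc_P)=\chi(\Oc_{P^\vee})=c,\qquad\chi(\Oc_X)=c/p,\qquad\chi(\Oc_{X^\vee})=pc.
\]
The relation $\delta_B=([X^\vee]-[X])-([P^\vee]-[P])$ is balanced.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:dual} gives $\chi(\Oc_{P^\vee})=\Sigma_P^2=c$. The principal polarization makes $P$ and $P^\vee$ birational, and $\H^*(\Oc)$ is a birational invariant of smooth proper varieties \cite{CR}. So $\chi(\Oc_P)=c$. From $q^*[\Sigma_X]=p[\Sigma_P]$ we get $p\Sigma_X^2=p^2\Sigma_P^2$. Hence $\chi(\Oc_{X^\vee})=pc$.

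Filtering the regular representation of $H$ by degree gives a filtration of $q_*\Oc_P$ with graded pieces $\pi^*L^{-i}$ for $0\leq i<p$. Since $c_1(X)$ comes from $B$, Riemann--Roch expresses $\chi(\pi^*L^{-i})-\chi(\Oc_X)$ as a multiple of the degree of $c_2(X)$ on a general fibre. That fibre is an abelian surface with trivial normal bundle, so the degree is zero. Thus $\chi(\Oc_P)=p\chi(\Oc_X)$.

As $q$ is purely inseparable, $\H^*(X/K)\cong\H^*(P/K)$. Pullback of sheaves along the flat map $q$ defines a morphism $X^\vee\to P^\vee$. It extends the dual isogeny, so it is surjective, and $\H^*(P^\vee/K)\to\H^*(X^\vee/K)$ is injective. By Proposition~\ref{prop:positive}(2), the total dimensions of its source and target are those of $\H^*(P/K)$ and $\H^*(X/K)$. These agree, so the map is an isomorphism. Therefore $\delta_B$ is balanced.
\end{proof}

For odd $p$ we have $\tau_{-1}(\delta_B)=0$ by Theorem~\ref{thm:untwisted}(1). The following substitute holds for every $p$.

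\begin{proposition}\label{prop:second}
There is a sequence of balanced relations of dimension $4$ along which $\chi(\Oc)$ tends to infinity and $\tau_{-1}$ is bounded.
\end{proposition}

\begin{proof}
Fix a good base $B$ and a very ample line bundle $\Oc(1)$ on $B\times\PP^1$. A general member $B_N\in|\Oc(N)|$, with the curve and subbundle pulled back from $B$, is a good base by Bertini's theorem. Its degree over $B$ tends to infinity with $N$. By Proposition~\ref{prop:chi}, so does the value of $\chi(\Oc)$ on $\delta_{B_N}$.

Let $Y_N$ be any of the four varieties occurring in $\delta_{B_N}$. The map $Y_N\to B_N$ has a section, and $\TR_{-2}(B_N)=\H^2(W\Oc_{B_N})$ surjects onto $\H^2(\Oc_{B_N})$. Hence
\[
\ob(Y_N)\leq h^2(\Oc_{Y_N})-h^2(\Oc_{B_N}).
\]
The right side is at most $h^2(B_N,\mathcal{C})$, where $\mathcal{C}$ is the pullback of a fixed perfect complex on $B$ of Tor-amplitude in $[1,2]$. For the fibrations $P$ and $X$, write $\R\pi_*\Oc=\Oc_B\oplus\mathcal{C}$ and use base change. For their duals, take $\mathcal{C}=(\Lie A)[-1]\oplus(\bigwedge^2\Lie A)[-2]$ with $A=G$ or $G/H$, and use Proposition~\ref{prop:dual}.

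By Serre duality and Serre vanishing, $\H^3(B\times\PP^1,\mathcal{C}(-N))=0$ for large $N$. So $h^2(B_N,\mathcal{C})\leq h^2(B\times\PP^1,\mathcal{C})$ for large $N$. Thus $\ob(Y_N)$ is bounded, and Lemma~\ref{lem:ob}(1) bounds $\tau_{-1}(\delta_{B_N})$.
\end{proof}

\section{Linear derived invariants}\label{sec:classification}

Let $V_n\subset V_n^{\mathrm{tw}}\subset J_n$ be the subspaces formed by the polynomials $t_\delta$, where $\delta$ runs over balanced relations, respectively balanced twisted relations, of dimension $n+2$.

\begin{proposition}\label{prop:span}
For every $p$ and every $n\geq0$, we have $I_n\subset V_n$ and $V_n^{\mathrm{tw}}=J_n$.
\end{proposition}

\begin{proof}
For $n\leq1$ we have $J_n=0$. Let $n=2$, and use the coordinates \eqref{eq:coords}. Proposition~\ref{prop:first} gives $(1,0,0)\in V_2$. Proposition~\ref{prop:second} then gives vectors $(0,1,\epsilon_N)\in V_2$ with $\epsilon_N\to0$. Linear subspaces are closed, so $(0,1,0)\in V_2$. Thus $I_2\subset V_2$, and Proposition~\ref{prop:third} gives $V_2^{\mathrm{tw}}=J_2$.

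For $n>2$ we take products. Let $Z$ be $\PP^1$, $\PP^2$, or an ordinary elliptic curve $E$. The complex $\R\Gamma(Z,W\Omega^\bullet)$ is a direct sum of shifts of the unit $R$-module $W$, with $h^{i,j}(Z)$ copies in bidegree $(i,j)$. By Ekedahl's K\"unneth formula \cite{Eke}, $\R\Gamma(X\times Z,W\Omega^\bullet)$ is the corresponding sum of shifts of $\R\Gamma(X,W\Omega^\bullet)$. So $t_{X\times Z}=t_Xh_Z$, where $h_Z$ is the Hodge polynomial. Taking the product with $Z$ preserves balanced relations, twisted or not.

Put $u=1+xy$, $v=x+y$, $s=1-xy$ and $w=x-y$. Then
\[
h_{\PP^1}=u,\qquad h_E=u+v,\qquad h_{\PP^2}=u^2-xy,\qquad s^2=u^2-4xy,\qquad w^2=v^2-4xy.
\]
It follows that multiplication by $u$ or $v$ sends $V_n$ to $V_{n+1}$, and multiplication by $s^2$ or $w^2$ sends $V_n$ to $V_{n+2}$.

The monomials of degree $e$ in $u,v,s,w$ span the polynomials of degree at most $e$ in each variable. Duality fixes $u,v$ and negates $s,w$. Since $I_n$ consists of the multiples of $s$ in $S_n$, it is spanned by the monomials of degree $n$ that contain $s$ and have even total degree in $s,w$. Each of these is $s^2$ or $sw$ times a monomial in $u,v,s^2,w^2$. As $s^2,sw\in I_2\subset V_2$, we conclude that $I_n\subset V_n$.

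Finally, restriction to $(z,z^{-1})$ embeds $J_n/I_n$ in the space of Laurent polynomials that are symmetric under $z\mapsto z^{-1}$, have degree at most $n-1$, and vanish at $z=-1$. This space has basis $(z+2+z^{-1})^e$ for $1\leq e\leq n-1$. The product of the twisted relation of Proposition~\ref{prop:third} with $E^{e-1}\times(\PP^1)^{n-1-e}$ gives a nonzero multiple of the $e$-th basis element. Hence $V_n^{\mathrm{tw}}=J_n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:twisted} and~\ref{thm:untwisted}(2)]
The invariance statements in Theorem~\ref{thm:twisted} are in Proposition~\ref{prop:positive}. We prove the converse statements.

A linear combination of domino numbers is a linear form on $S_n$. If it is a derived invariant, it vanishes on $I_n$ by Proposition~\ref{prop:span}. It then factors through $f\mapsto f(z,z^{-1})$, so it is a combination of the $\tau_m$. If it is a twisted derived invariant, it vanishes on $J_n$. It is then a combination of the two forms defining $J_n$, which are $T^{0,d}$ and $\sum(-1)^{i+j}T^{i,j}$.

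A linear combination of Hodge--Witt numbers is a linear form $\phi$ on polynomials $g=\sum g_{i,j}x^iy^j$ of degree at most $d$ in each variable. Since $h_W^{i,j}=h_W^{d-i,d-j}$, we may take $\phi$ invariant under duality. Define $\phi'(f)=\phi(w^2f)$ for $f$ of degree at most $n$ in each variable. This form is also invariant under duality, so it is determined by its restriction to $S_n$. By \eqref{eq:hw}, the value of $\phi$ on a balanced relation $\delta$, twisted or not, is $\phi'(t_\delta)$.

Suppose that $\phi$ is a derived invariant. Then $\phi'$ vanishes on $I_n$, so it factors through $f(z,z^{-1})$. Multiplication by $(z-z^{-1})^2$ is injective, so $\phi'(f)$ is a linear combination of the diagonal sums of $w^2f$. After subtracting a combination of the $\eta_m$ from $\phi$, we may assume $\phi'=0$.

Suppose instead that $\phi$ is a twisted derived invariant. Then $\phi'$ vanishes on $J_n$. By \eqref{eq:hw} and \eqref{eq:moment}, we reach $\phi'=0$ after subtracting a combination of $h_W^{0,d}+h_W^{d,0}=2h_W^{0,d}$ and $\sum(-1)^{i+j}(i-j)^2h_W^{i,j}$.

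In either case, the remaining form vanishes on all multiples of $(x-y)^2$. These multiples are the common kernel of the forms
\[
\sum_{i+j=r}g_{i,j}\qquad\text{and}\qquad\sum_{i+j=r}(i-j)g_{i,j}\qquad(0\leq r\leq2d),
\]
so the remaining form is a combination of these. By \eqref{eq:hw} and the symmetry $m^{i,j}=m^{j,i}$, their values on the Hodge--Witt numbers of a variety are $b_r$ and $0$. Thus what remains is a combination of Betti numbers.
\end{proof}

\end{document}
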